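# The parabolic Anderson model with fractional noise: sharp solvability and critical moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every dimension and for all Hurst indices, when the Skorohod parabolic Anderson model with fractional noise has an integrable solution and when it has a square-integrable one. In dimension one both hold exactly when $2H_0+H>5/4$. This proves a conjecture of Liu, Hu and Wang and extends it to noise that is rough in time and to measure-valued initial data. In the critical case we find the blow-up time of the $p$-th moment for every real $p>1$, solving a problem of Chen, Deya, Ouyang and Tindel. Beyond the critical case, for instance for spatial white noise in $\mathbb R^3$, we obtain global positive solutions with no moment of order above one.

## 1. Introduction

### 1.1 Setting

Consider
$$\partial_tu=\tfrac12\Delta u+u\diamond\dot W\quad\text{on }(0,\infty)\times\mathbb R^d,\qquad u(0,\cdot)=u_0.\tag{1.1}$$
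The noise has Hurst index $H_0\in(0,1]$ in time and indices $H_1,\dots,H_d\in(0,1)$ in space. The value $H_0=1$ means time-independent noise. The spectral measure is $m=m_{H_0}\otimes\mu$, where $\mu=m_{H_1}\otimes\dots\otimes m_{H_d}$ and
$$m_H(d\xi)=\frac{\Gamma(2H+1)\sin \pi H}{2\pi}|\xi|^{1-2H}d\xi\quad(H<1),\qquad m_1=\delta_0.$$
Call $u_0$ *admissible* if it is a nonzero nonnegative Borel measure with $\int e^{-a|x|^2}u_0(dx)<\infty$ for all $a>0$. Let $G_t$ be the heat kernel and $J_0(t,x)=G_t*u_0(x)$.

Let $\mathcal H$ be the real Hilbert space of $f\in L^2(m)$ with $f(-\tau,-\xi)=\overline{f(\tau,\xi)}$, and let $W$ be isonormal on $\mathcal H$. The noise tested against $\varphi$ is $W(\hat\varphi)$. Let $\mathcal H_0$ consist of the $f\in\mathcal H$ with bounded support. For such $f$,
$$V_f(s,y)=\int e^{i\tau s+i\xi\cdot y}f\,dm$$
is real, bounded and Lipschitz, and $\langle f,\hat\varphi\rangle=\iint V_f\varphi$.

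**Definition.** A *solution* on $(0,T]$ is a jointly measurable field $u$, measurable with respect to $W$, with the following properties for all $t\le T$ and $x$. Both $\mathbb E|u(t,x)|$ and $\int_0^t\int G_{t-s}(x-y)\mathbb E|u(s,y)|\,dy\,ds$ are finite, and for all $f\in\mathcal H_0$,
$$\mathbb E\big[(u(t,x)-J_0(t,x))e^{iW(f)}\big]=i\int_0^t\!\!\int G_{t-s}(x-y)V_f(s,y)\,\mathbb E\big[u(s,y)e^{iW(f)}\big]dy\,ds.$$

This is the mild equation, with the duality that defines the Skorohod integral tested on bounded functionals. By §2.3, a square-integrable solution exists exactly when the usual Wiener chaos series converges, and it is then the sum of that series.

### 1.2 Results

Put
$$A=\sum_{j=1}^d(1-H_j),\qquad \kappa=2H_0-A,\qquad h=\min(\kappa,1-A),$$
$$\sigma=2(3-4H_0)_++\max_{\emptyset\ne J\subset\{1,\dots,d\}}\sum_{j\in J}(3-4H_j).$$
Our condition is
$$\kappa>0\quad\text{and}\quad\sigma<4.\tag{C}$$

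**Theorem 1.** The following are equivalent.

1. Condition (C) holds.
2. For $u_0\equiv1$, the second term of the chaos series has finite variance.
3. For $u_0\equiv1$, there is a solution on some interval $(0,T]$.
4. For every admissible $u_0$, there is a solution on $(0,\infty)$.

The solution is then unique, and $u(t,x)>0$ almost surely for each $(t,x)$.

Let $\mathcal G$ be the set of smooth compactly supported real $g$ on $[0,1]\times\mathbb R^d$ with $\int g(s,y)^2dy=1$ for all $s$. For $H_0>1/2$ define the Gagliardo–Nirenberg constant
$$\mathcal K=\sup_{g\in\mathcal G}\frac{\|\widehat{g^2}\|_{\mathcal H}^2}{\mathcal D(g)^A},\qquad \mathcal D(g)=\int_0^1\!\!\int|\nabla_yg|^2\,dy\,ds.$$

**Theorem 2.** Assume (C).

**(a)** Let $A<1$ and $\varepsilon>0$. There is a constant $C$ such that for all admissible $u_0$, $p\ge2$, $t>0$ and $x$,
$$\|u(t,x)\|_p\le C\,J_0((1+\varepsilon)t,x)\exp\big(C(pt^\kappa)^{1/h}\big).$$
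If $H_0\ge1/2$, one may take $\varepsilon=0$. For $u_0\equiv1$ and $pt^\kappa$ large, $\log\|u(t,x)\|_p\ge c(pt^\kappa)^{1/h}$ with $c>0$.

**(b)** Let $A=1$ and $u_0\equiv1$. Then $0<\mathcal K<\infty$. For every real $p>1$, the moment $\mathbb E\,u(t,x)^p$ is finite for $t<t_c(p)$ and infinite for $t>t_c(p)$, where
$$t_c(p)=\big((p-1)\mathcal K\big)^{-1/(2H_0-1)}.$$

**(c)** Let $A>1$ and $u_0\equiv1$. Then $\mathbb E\,u(t,x)^p=\infty$ for all $t>0$ and $p>1$.

**Theorem 3.** Assume (C), $A<1$, $H_0>1/2$ and $u_0\equiv1$. Then $0<\mathcal K<\infty$. As $(p-1)t^\kappa\to\infty$ with $p>1$ real and bounded away from $1$,
$$\log\|u(t,x)\|_p\sim\frac{1-A}{2A}\big(A\mathcal K(p-1)t^\kappa\big)^{1/(1-A)}.$$

**Corollary.** For $u_0\equiv1$, a global square-integrable solution exists if and only if (C) holds and $A<1$. A local one exists if and only if (C) holds and $A\le1$.

When $d=1$ we always have $A<1$, and (C) reduces to
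$$2H_0+H>5/4,\qquad H=H_1.$$
Above this line, every admissible $u_0$ gives a solution with all moments. On or below it, there is not even a local integrable solution for $u_0\equiv1$.

We do not decide the endpoint $t=t_c(p)$, and we do not identify the exact growth constant for $H_0\le1/2$.

### 1.3 Previous results

**Dimension one.** For $H_0>1/2>H$, X. Chen [2] proved solvability with bounded data when $H_0+H>3/4$. Balan, Chen and Ma [1] extended this to admissible data and proved the upper bound of Theorem 2(a) in that range. Z.-Q. Chen and Hu [5] showed that $2H_0+H>5/4$ is necessary for a square-integrable solution when $H_0\ge1/2$. Liu, Hu and Wang [9] proved sufficiency for $u_0\equiv1$ and $H_0>1/2>H$ under the extra condition $4H_0+12H>3$, and conjectured that it can be removed.

For $H_0<1/2$, X. Chen [3] obtained the sufficient conditions $2H_0+H>5/4$ if $H<1/2$, and $4H_0+H>2$ if $H\ge1/2$. These force $H_0>1/4$, whereas the true region contains points with any $H_0>1/8$.

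**Higher dimensions.** Sufficient conditions and necessary conditions appear in [2, 3, 5, 9], and they match for $H_0=1/2$ [9]. For $H_0\ge1/2$, [9, Theorem 1.1] states a criterion for each individual chaos to be finite. It consists of (C) and the further inequality $A+\frac12\sum_{j\ge1}(3-4H_j)_+<4H_0$. That inequality follows from (C) if $A\le1$, and Propositions 4 and 5 below show that it is not needed in general.

**Critical moments.** X. Chen [2] found precise intermittency exponents under his sufficient conditions. For $A=1$, under an additional restriction on the indices, Chen, Deya, Ouyang and Tindel [4] proved blow-up after $t_c(p)$ for all $p>1$, and finiteness before $t_c(p)$ for $p\ge2$. They left finiteness for $1<p<2$ as an open problem, including for planar white noise.

**Integrable solutions.** Quastel, Ramírez and Virág [10] constructed a global integrable solution for time-independent planar white noise. It is the density of the noise shifted by a Brownian occupation measure. They remark that this representation is not expected to hold in three dimensions. Spatial white noise in $\mathbb R^3$ has $\kappa=1/2$ and $\sigma=3$, so Theorem 1 and (2.5) show that it does hold.

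**Method.** The main new tool is Proposition 5. It shows that the second moment of the interaction between two Brownian paths controls all its moments, and also its exponential moments when one path is frozen. As a result, no multiple integral beyond the second chaos has to be computed.

The shift viewpoint and the Hilbert–Schmidt argument of §5.2 come from Shamov [11]; see also [10]. We also borrow the use of subadditivity from [2], testing against exponentials from [4], and the uses of hypercontractivity and of the John–Nirenberg inequality from Lê [7, 8].

## 2. Preliminaries

We write $\mathbb E$ for expectation over the noise and $\mathbf E$ for expectation over paths. A prime on a path or a random vector denotes an independent copy. The process $B$ is a Brownian motion from $0$, and $B^*=\sup_{s\le1}|B_s|$.

### 2.1 Occupation vectors

For a function of time put $\|f\|_{\mathcal T}^2=\int|\hat f|^2dm_{H_0}$. Up to positive constants,
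$$\|f\|_{\mathcal T}^2=\begin{cases}\iint f(s)\overline{f(r)}\,|s-r|^{2H_0-2}ds\,dr,&H_0>1/2,\\ \int|f|^2ds,&H_0=1/2,\\ \iint|f(s)-f(r)|^2|s-r|^{2H_0-2}ds\,dr,&H_0<1/2.\end{cases}\tag{2.1}$$
For a path $X$, an interval $I$ and $0\le\Lambda<\Lambda'<\infty$, define
$$\Phi_I^{\Lambda}(X)(\tau,\xi)=1_{|\xi|\le\Lambda}\int_Ie^{-i\tau s-i\xi\cdot X_s}ds,\qquad\Phi_I^{\Lambda,\Lambda'}=\Phi_I^{\Lambda'}-\Phi_I^{\Lambda}.$$
By default $I=[0,1]$ and $X=B$. Put $Q^\Lambda=\langle\Phi^\Lambda(B),\Phi^\Lambda(B')\rangle$, and define $Q^{\Lambda,\Lambda'}$ in the same way.

If $H_0\ge1/2$, then $\|\Phi^\Lambda_I\|^2\le C_\Lambda|I|^{2H_0}$. If $H_0<1/2$, choose $\eta<1/2$ and $b<2$ with $b\eta>1-2H_0$. On a bounded time interval, (2.1) gives
$$\|\Phi_I^\Lambda\|^2\le C_\Lambda|I|^{2H_0}\big(1+\|X\|_{C^\eta}^b\big).$$
Hence, for Brownian motions and bridges, $\Phi_I^\Lambda$ is continuous in the endpoints of $I$. By Fernique's theorem, $\|\Phi_I^\Lambda\|^2$ has all exponential moments.

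Space-time translations and time reversal act on these vectors by unitary maps of $\mathcal H$. Brownian scaling gives, up to a unitary map,
$$\Phi_{[0,\ell]}^{\Lambda,\Lambda'}\overset{\rm law}=\ell^{\kappa/2}\,\Phi^{\Lambda\sqrt\ell,\Lambda'\sqrt\ell}.\tag{2.2}$$

### 2.2 Three general facts

**Tensor norms.** For a random vector $\Phi$ in $\mathcal H$ with all moments, set
$$[\Phi]_n=\|\mathbf E\,\Phi^{\otimes n}\|^{1/n}.$$
For a bounded operator $U$ we have $[U\Phi]_n\le\|U\|[\Phi]_n$. In particular, removing frequencies decreases $[\Phi]_n$. If $\Phi$ and $\Psi$ are independent, then
$$\mathbf E\langle\Phi,\Psi\rangle^n=\langle\mathbf E\Phi^{\otimes n},\mathbf E\Psi^{\otimes n}\rangle\le[\Phi]_n^n[\Psi]_n^n,\tag{2.3}$$
with equality for $\Psi=\Phi'$. For even $n$ we thus have $[\Phi]_n^2=\|\langle\Phi,\Phi'\rangle\|_n$. By Minkowski's inequality and (2.3), $[\cdot]_n$ then satisfies the triangle inequality.

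**Domination.** For positive semidefinite kernels on path space, write $K\preceq\tilde K$ if $\tilde K-K$ is positive semidefinite. The Schur product theorem then gives $e^K\preceq e^{\tilde K}$. So for any measurable set of paths $\Gamma$,
$$\mathbf E\big[e^{K(X,X')};X,X'\in\Gamma\big]\le\mathbf E\big[e^{\tilde K(X,X')};X,X'\in\Gamma\big].$$
The required integrability holds for all our kernels by §2.1.

**Hypercontractivity.** Let $\mathcal E(f)=\exp(W(f)-\|f\|^2/2)$. For $p\ge1$, the Ornstein–Uhlenbeck operator sending $\mathcal E(\sqrt p f)$ to $\mathcal E(f)$ is a contraction from $L^2$ to $L^{p+1}$. So for a weight $w\ge0$ on paths,
$$\big\|\mathbf E[w\,\mathcal E(\Phi)]\big\|_p^2\le\mathbf E\big[ww'e^{p\langle\Phi,\Phi'\rangle}\big].\tag{2.4}$$

### 2.3 Reduction to a martingale

Let $\mathbf P_{t,x}$ be the following path law. Choose $y$ with law $G_t(x-y)u_0(dy)/J_0(t,x)$, and run a Brownian bridge $X$ from $(0,y)$ to $(t,x)$.

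A field with the integrability required in the Definition is a solution if and only if
$$\mathbb E\big[u(t,x)e^{iW(f)}\big]=J_0(t,x)\,e^{-\|f\|^2/2}\,\mathbf E_{t,x}\exp\Big(i\int_0^tV_f(s,X_s)ds\Big),\qquad f\in\mathcal H_0.\tag{2.5}$$
Indeed, the Definition is a linear integral equation for the left side, and the right side solves it by the Feynman–Kac formula. Iterating the equation for their difference $v$ gives
$$|v(t,x)|\le\frac{\|V_f\|_\infty^nt^{n-1}}{(n-1)!}\int_0^t\!\!\int G_{t-s}(x-y)|v(s,y)|\,dy\,ds\longrightarrow0.$$
The variables $e^{iW(f)}$ separate $L^1$, so solutions are unique. Formula (2.5) says that $u(t,x)/J_0(t,x)$ is the density of the shifted noise $W(f)+\int_0^tV_f(s,X_s)ds$ with respect to the law of $W$.

Let $\mathcal F_\Lambda$ be generated by the frequencies $|\xi|\le\Lambda$ of $W$. Then
$$Z^\Lambda=\mathbf E_{t,x}\,\mathcal E\big(\Phi_{[0,t]}^\Lambda(X)\big)$$
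is a positive martingale of mean one, and $J_0Z^\Lambda$ satisfies (2.5) for $f$ supported in $|\xi|\le\Lambda$. Therefore *a solution exists if and only if $(Z^\Lambda)$ is uniformly integrable for each $(t,x)$, and then $u=J_0\lim_\Lambda Z^\Lambda$.* Taking the lower limit along integers gives a jointly measurable version.

The $n$-th chaos kernel of $J_0Z^\Lambda$ is $J_0\mathbf E_{t,x}(\Phi_{[0,t]}^\Lambda)^{\otimes n}/n!$. This is the Fourier transform of the usual symmetrized kernel, cut off at $\Lambda$. So the usual chaos series converges exactly when $(Z^\Lambda)$ is bounded in $L^2$.

For $u_0\equiv1$, time reversal and (2.2) reduce the problem to
$$Z^\Lambda_\beta=\mathbf E\,\mathcal E(\beta\Phi^\Lambda),\qquad Z_\beta=\lim_\Lambda Z^\Lambda_\beta,\qquad\beta^2=t^\kappa.$$
The $n$-th chaos has variance $\beta^{2n}\sup_\Lambda[\Phi^\Lambda]_n^{2n}/n!$.

## 3. The second chaos

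**Proposition 4.** We have $\sup_\Lambda[\Phi^\Lambda]_2<\infty$ if and only if (C) holds. Under (C) there are $\delta\in(0,1)$ and $C$ such that
$$\big[\Phi_{[0,\ell]}^{\Lambda,\Lambda'}\big]_2\le C\ell^{\kappa/2}(1+\Lambda\sqrt\ell)^{-\delta}.\tag{3.1}$$

*Proof.* By (2.2) we may take $\ell=1$. Write $z=(\tau,\xi)$ and $z'=(\tau',\xi')$, and put $R_a(z)=(a+i\tau+|\xi|^2/2)^{-1}$. Let $\Psi=\int_0^\infty e^{-t}\Phi_{[0,t]}dt$. On the retained frequencies, integration over the two time orderings gives
$$\mathbf E\,\Psi(z)\Psi(z')=R_2(z+z')\big(R_1(z)+R_1(z')\big),$$
$$\int_0^\infty e^{-t}\,\mathbf E\,\Phi_{[0,t]}(z)\Phi_{[0,t]}(z')\,dt=R_1(z+z')\big(R_1(z)+R_1(z')\big).$$
With $\rho(z)=1+|\tau|+|\xi|^2$, the squared modulus of each right side is comparable to
$$k(z,z')=\rho(z)^{-2}\rho(z')^{-2}\Big(1+\frac{|\xi|^2}{\rho(z+z')}\Big)^2.$$
By the second identity and (2.2), $\sup_\Lambda[\Phi^\Lambda]_2<\infty$ implies $k\in L^1(m\otimes m)$.

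In the other direction, $[\Phi_{[0,1]}]_2\le C[\Psi]_2$. For $H_0=1$ this holds because the time integrands are positive at $\tau=\tau'=0$. For $H_0<1$ it holds because multiplication by $e^s1_{[0,1]}(s)$ is bounded on $\mathcal T$. Indeed, this function is an integral of indicators of intervals against a finite measure. These indicators are uniformly bounded multipliers, since the Hilbert transform is bounded on $L^2(|\tau|^ad\tau)$ for $|a|<1$.

It remains to show that $k$ is integrable exactly under (C), and that its integral over $|\xi|>\Lambda$ then decays as a power of $\Lambda$.

For large $L$ we have $m(\rho\le L)\asymp L^{2-\kappa}$. So $\rho^{-2}$ is integrable exactly when $\kappa>0$, and its integral over $|\xi|>\Lambda$ is then $O(\Lambda^{-2\kappa})$. Thus $\kappa>0$ is necessary. Assuming it, we need only consider the region
$$|\xi|^2\ge4d\,\rho(z+z').$$
There $\rho(z')\asymp\rho(z)$. Divide the region dyadically according to
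$$\rho(z+z')\asymp K,\qquad|\xi|^2\asymp L,\qquad\rho(z)\asymp M,\qquad1\le K\le L\le M.$$
On such a piece, $k\asymp L^2K^{-2}M^{-4}$.

For $a\le b$ and $\epsilon>0$, splitting at $|x|=2a$ gives
$$(m_H\otimes m_H)\{|x|\le b,\ |x+y|\le a\}\le C_\epsilon\,a^{4-4H}(b/a)^{(3-4H)_++\epsilon}.$$
A largest coordinate $\xi_j$ of $\xi$ satisfies $|\xi_j'|\asymp|\xi_j|\asymp\sqrt L$. For that coordinate the same bound holds with exponent $3-4H_j$, without the positive part.

Put $\sigma_0=(3-4H_0)_+$ and $\sigma_1=\sigma-2\sigma_0$. Multiplying over the coordinates, the piece has measure at most
$$C_\epsilon K^{4-2\kappa}(L/K)^{\sigma_1/2+\epsilon}(M/K)^{\sigma_0+\epsilon}.$$
Since $\sigma_0<3$, we can sum over $M\ge L$. The integral of $k$ over the region is therefore at most
$$C\sum_{K\le L}K^{-2\kappa}(L/K)^{\sigma/2-2+2\epsilon}.$$
If $\sigma<4$ and $\epsilon$ is small, the terms with a given $L$ sum to $O(L^{-\delta'})$ for some $\delta'>0$. This proves sufficiency and (3.1).

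Finally, let $J$ attain the maximum in $\sigma$. For large dyadic $b$, consider the set on which:

- all coordinates of $z+z'$ lie in $[-1,1]$;
- $|\xi_j|\in[b,2b)$ for $j\in J$, and $|\xi_j|\le1$ for $j\notin J$;
- $|\tau|\in[b^2,2b^2]$ if $H_0<3/4$, and $|\tau|\le1$ otherwise.

These sets are disjoint, have measure $\asymp b^\sigma$, and $k\asymp b^{-4}$ on them. So integrability requires $\sigma<4$. ∎

## 4. The second chaos controls all the others

**Proposition 5.** Fix any Hurst indices and cutoffs, and write $\Phi_I=\Phi_I^{\Lambda,\Lambda'}(B)$. Suppose that for some $\alpha\in(0,1]$ and $b>0$,
$$[\Phi_{[0,\ell]}]_2\le b\ell^\alpha\qquad(0<\ell\le1).$$
Let $n\ge(d+4)/\alpha$ be even, and put $\gamma=\alpha-\frac{d+4}{2n}\ge\frac\alpha2$. There is a positively homogeneous measurable function $\Xi:\mathcal H\to[0,\infty]$ with the following properties, where $C$ depends only on $d$ and $\alpha$.

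**(a)** For every random vector $\Psi$ with all moments, $\|\Xi(\Psi)\|_n\le Cb[\Psi]_n$.

**(b)** For every $\psi\in\mathcal H$, $R>0$ and interval $I\subset[0,1]$,
$$\mathbf E\big[e^{|\langle\psi,\Phi_I\rangle|};B^*\le R\big]\le C\exp\Big(C\big(e^{R/n}\Xi(\psi)\big)^{1/\gamma}\Big).$$

**(c)** For every interval $I\subset[0,1]$, $[\Phi_I]_n\le Cb\,n^{1-\alpha}$.

*Proof.* (a) Under $\mathbf E^{r,y}$, let $B$ start from $y$ at time $r$. For $I=[r,r']$ put
$$\phi_I(\psi,y)=\big(\mathbf E^{r,y}\langle\psi,\Phi_I\rangle^2\big)^{1/2}.$$
Since $n$ is even,
$$\phi_I(\psi,y)^n=\big\langle\psi^{\otimes n},(\mathbf E^{r,y}\Phi_I^{\otimes2})^{\otimes n/2}\big\rangle.$$
Average over $\psi=\Psi$ first, and then apply Cauchy–Schwarz. This gives
$$\|\phi_I(\Psi,y)\|_n\le[\Psi]_n\,b|I|^\alpha.$$
Summing over the dyadic subintervals of $[0,1]$, define
$$\Xi(\psi)^n=\sum_I|I|^{2-n\alpha}\int\phi_I(\psi,y)^ne^{-|y|}dy.$$
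Since $\sum_I|I|^2=2$, part (a) follows.

(b) Fix $\psi$ with $\Xi=\Xi(\psi)<\infty$. We first show that
$$\mathbf E^{r,y}|\langle\psi,\Phi_{[r,r']}\rangle|\le C\,\Xi\,e^{|y|/n}(r'-r)^\gamma,\qquad0\le r<r'\le1.\tag{4.1}$$
Partition $(r,r')$ into the maximal dyadic intervals $I=[a,a+\ell]$ satisfying $[a-\ell,a+\ell]\subset[r,r']$. There are at most three of each length. For each one, $\ell\le a-r\le1$, so
$$G_{a-r}(y-y_1)\le C\ell^{-d/2}e^{|y|-|y_1|}.$$
The Markov property and Jensen's inequality give
$$\mathbf E^{r,y}|\langle\psi,\Phi_I\rangle|\le\Big(\int G_{a-r}(y-y_1)\phi_I(\psi,y_1)^ndy_1\Big)^{1/n}\le C\,\Xi\,e^{|y|/n}\ell^\gamma.$$
Summing over the partition, and using continuity in the endpoints, proves (4.1).

Let $\zeta=\inf\{s:|B_s|>R\}$ and $Y_s=\langle\psi,\Phi_{[0,s\wedge\zeta]}\rangle$. Let $(\mathcal B_s)$ be the Brownian filtration. Suppose that $r'-r\le1/N$, and let $S$ be a stopping time with values in $[r,r']$. Applying (4.1) at $S$ and at $\zeta$, by the strong Markov property, gives
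$$\mathbf E\big[|Y_{r'}-Y_S|\mid\mathcal B_S\big]\le\eta:=C\,\Xi\,e^{R/n}N^{-\gamma}.$$
So on $[r,r']$ the continuous martingale $M_s=\mathbf E[Y_{r'}\mid\mathcal B_s]$ stays within $\eta$ of $Y$, and
$$\|M\|_{\mathrm{BMO}_1}:=\sup_S\big\|\mathbf E[|M_{r'}-M_S|\mid\mathcal B_S]\big\|_\infty\le2\eta.$$

The John–Nirenberg inequality [6, Theorem 2.1] states that, when this norm is below $1/4$,
$$\mathbf E\big[e^{|M_{r'}-M_r|}\mid\mathcal B_r\big]\le\big(1-4\|M\|_{\mathrm{BMO}_1}\big)^{-1}.$$
Take the least $N\ge1$ with $\eta\le1/16$. Then $\mathbf E[e^{|Y_{r'}-Y_r|}\mid\mathcal B_r]\le3$. Cutting $I$ into $N$ equal pieces bounds the left side of (b) by $3^N$. This proves (b).

(c) For $j\ge1$, apply (b) with $R=jn$ to the vector $n^\gamma e^{-j}\psi/\Xi(\psi)$. (If $\Xi(\psi)=0$, replace it by a positive number tending to zero.) The resulting bound is $Ce^{Cn}$. Since $x^{2n}\le(2n)!\,e^{|x|}$,
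$$\big\|\langle\psi,\Phi_I\rangle1_{B^*\le jn}\big\|_{2n}\le Cn^{1-\gamma}e^j\,\Xi(\psi).$$
Hölder's inequality and the Gaussian tail of $B^*$ now give
$$\|\langle\psi,\Phi_I\rangle\|_n\le Cn^{1-\gamma}\Xi(\psi)\sum_{j\ge1}e^j\,\mathbf P\big(B^*\ge(j-1)n\big)^{1/(2n)}\le Cn^{1-\alpha}\Xi(\psi),$$
because $n^{\alpha-\gamma}$ is bounded. Substitute $\psi=\Phi_I(B')$ and use (a):
$$[\Phi_I]_n^2\le Cn^{1-\alpha}\,b\,[\Phi_I]_n.$$
The cutoff makes $[\Phi_I]_n$ finite, so we may divide by it. ∎

In particular, under (C) we have $\sup_\Lambda[\Phi^\Lambda]_n<\infty$ for every $n$.

## 5. Proof of Theorem 1

Proposition 4 shows that statements 1 and 2 are equivalent, and 4 clearly implies 3. Uniqueness was proved in §2.3.

### 5.1 Existence and positivity

Assume (C). It suffices to treat $u_0=\delta_y$. Indeed, if the martingale limit has mean one for each $y$, then by Fatou's lemma the same holds for any mixture, and its limit is the mixture of the limits.

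Let $X$ be a bridge from $(0,y)$ to $(t,x)$. Cut it in half, reverse the second half, and translate and rescale both halves. This gives
$$\Phi_{[0,t]}^\Lambda(X)=(t/2)^{\kappa/2}\sum_{i=1}^2U_i\,\Phi^{\Lambda\sqrt{t/2}}(X^i)\tag{5.1}$$
with unitary maps $U_i$. Put $v=(x-y)/\sqrt{t/2}$. With respect to Wiener measure on $[0,1]$, the path $X^i$ has density
$$w_i=G_1(\pm v-B_1)/G_2(v)\le2^{d/2}e^{|x-y|^2/(2t)}.\tag{5.2}$$
Fix a large even $n$ and take $\alpha=\kappa/2$. By Proposition 5(c), (5.2) and the triangle inequality, $[\Phi_{[0,t]}^\Lambda(X)]_n$ is bounded in $\Lambda$.

Let $\Gamma_R$ be the event that both paths $X^i$ stay in the ball of radius $R$. Averaging over $X'$ only, put
$$Y^\Lambda(X)=\mathbf E'\Big[\exp\big\langle\Phi^\Lambda_{[0,t]}(X),\Phi^\Lambda_{[0,t]}(X')\big\rangle;\,X'\in\Gamma_R\Big].$$
Apply Cauchy–Schwarz to the two halves of $X'$, then (5.2) and Proposition 5(b). With $C$ independent of $\Lambda$, we obtain
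$$Y^\Lambda(X)\le C\exp\Big(C\sum_{i=1}^2\Xi\big(U_i^{-1}\Phi_{[0,t]}^\Lambda(X)\big)^{1/\gamma}\Big).$$
By Proposition 5(a), the family $(Y^\Lambda)$ is tight.

Let $Z_R^\Lambda$ be the part of $Z^\Lambda$ coming from paths in $\Gamma_R$. When $W$ is shifted by $\Phi_{[0,t]}^\Lambda(X)$, the mean of $Z_R^\Lambda$ becomes $Y^\Lambda(X)$. The Cameron–Martin formula and Markov's inequality therefore give
$$\mathbb E\big[Z_R^\Lambda;Z_R^\Lambda>L\big]\le\mathbf E\min\big(1,Y^\Lambda/L\big).$$
The right side tends to $0$ as $L\to\infty$, uniformly in $\Lambda$. Moreover $\mathbb E|Z^\Lambda-Z_R^\Lambda|=\mathbf P(\Gamma_R^c)$, which tends to $0$ as $R\to\infty$. So $(Z^\Lambda)$ is uniformly integrable, and statement 4 holds.

Positivity of the limit $Z$ follows from Kahane's zero–one argument. Fix $\Lambda$. For an integrable weight $w\ge0$ put
$$M(w)=\lim_{\Lambda'\to\infty}\mathbf E\big[w\,\mathcal E(\Phi_{[0,t]}^{\Lambda,\Lambda'}(X))\big].$$
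Condition on $\mathcal F_\Lambda$ and take $w=\mathcal E(\Phi_{[0,t]}^\Lambda(X))>0$, so that $Z=M(w)$. For every $k$,
$$M(1)\le kM(w)+M(1_{w<1/k}),\qquad M(w)\le kM(1)+M(w1_{w>k}).$$
In both inequalities the last term has conditional mean tending to $0$ as $k\to\infty$. Hence $\{Z=0\}=\{M(1)=0\}$ almost surely. This event is independent of every $\mathcal F_\Lambda$, so it is trivial. Since $\mathbb EZ=1$, it has probability zero.

### 5.2 Necessity

Assume statement 3, so that $(Z_\beta^\Lambda)$ is uniformly integrable for some $\beta>0$. Put $X_f=\beta\int_0^1V_f(s,B_s)ds$. By (2.5), the family $(W(f)+X_f)_{f\in\mathcal H_0}$ has the law of $W$ under $Z_\beta\,d\mathbb P$.

Consider finite families $f_k\in\mathcal H_0$ with $\|\sum f_k\otimes f_k\|\le1$, and put
$$\mathsf q(W)=\sum_k\big(W(f_k)^2-\|f_k\|^2\big).$$
These variables are centered with variance at most $2$. They are therefore tight under $\mathbb P$, and hence under $Z_\beta\,d\mathbb P$. So the variables $\mathsf q(\pm W+X)$ are tight. Now
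$$\mathsf q(W+X)+\mathsf q(-W+X)-2\mathsf q(W)=2\sum_kX_{f_k}^2.$$
Thus the variables $\sum X_{f_k}^2$ form a tight convex set of nonnegative integrable variables containing $0$. By Yan's theorem [12], any such set is bounded in $L^1(w\,d\mathbf P)$ for some bounded $w>0$.

Restrict the positive form $\mathbf E[wX_fX_g]$ to a finite-dimensional subspace of $\mathcal H_0$. Choosing $\sum f_k\otimes f_k$ proportional to this restriction shows that its Hilbert–Schmidt norm is bounded independently of the subspace. Hence
$$\mathbf E[wX_fX_g]=\langle f,\mathsf Tg\rangle\tag{5.3}$$
for a Hilbert–Schmidt operator $\mathsf T$ on $\mathcal H$.

*We claim that $\kappa>0$.* Choose a nonzero smooth even $f\ge0$ in $\mathcal H_0$, supported away from the hyperplanes $\xi_j=0$, and also away from $\tau=0$ if $H_0<1$. The vectors
$$f_\ell(\tau,\xi)=\ell^{1-\kappa/2}f(\ell\tau,\sqrt\ell\,\xi)$$
have constant norm and tend weakly to $0$ as $\ell\to0$. Since $\mathsf T$ is compact, $X_{f_\ell}\to0$ in probability. On the other hand,
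$$X_{f_\ell}\overset{\rm law}=\beta\ell^{\kappa/2}\int_0^{1/\ell}V_f(s,B_s)ds.$$

Suppose that $\kappa\le0$. If $H_0<1$, then $V_f$ is a Schwartz function of $(s,y)$. If $H_0=1$, it is a Schwartz function of $y$, and $d>A\ge2$. In either case the integral converges in $L^1$ as $\ell\to0$. Its limit has mean
$$\int f(\tau,\xi)\,\mathrm{Re}\big(|\xi|^2/2-i\tau\big)^{-1}dm>0.$$
This contradicts $X_{f_\ell}\to0$ and proves the claim.

By (5.3), $\mathbf E[ww'(Q^\Lambda)^2]$ is bounded in $\Lambda$, so $(Q^\Lambda)$ is tight. By (2.2) and monotonicity in the cutoff, Proposition 5 applies to $\Phi^\Lambda$ with $\alpha=\kappa/2$ and $b=[\Phi^\Lambda]_2$. For a fixed large even $n$, part (c) gives
$$\|Q^\Lambda\|_n\le C\|Q^\Lambda\|_2$$
uniformly in $\Lambda$. The Paley–Zygmund inequality then gives $\mathbf P(|Q^\Lambda|\ge\frac12\|Q^\Lambda\|_2)\ge c>0$. Tightness forces $\sup_\Lambda\|Q^\Lambda\|_2<\infty$, and Proposition 4 gives (C). ∎

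## 6. Exponential moments

In this section we assume (C) and $A\le1$. A superscript $\circ$ refers to the time-independent noise with the same spatial indices. That noise also satisfies (C), with $\kappa^\circ=2-A\ge1$. Let $I_1,\dots,I_N$ divide $[0,1]$ into equal intervals.

**Lemma 6.** There is a constant $C_0$, independent of $N$, such that for bounded $f$ supported in $[0,1]$,
$$\|f\|_{\mathcal T}^2\le C_0\sum_k\|f1_{I_k}\|_{\mathcal T}^2+C_0N\sum_k\Big|\int_{I_k}f\Big|^2.$$

*Proof.* The case $H_0=1/2$ is trivial, and the case $H_0=1$ is Cauchy–Schwarz. For $H_0<1/2$, use (2.1): for given $s,r$, at most two of the differences $(f1_{I_k})(s)-(f1_{I_k})(r)$ are nonzero.

In the remaining case put $a=H_0-1/2\in(0,1/2)$. Up to a constant, the $\mathcal T$-norm is dual to the norm
$$|g|_a^2=\iint|g(s)-g(r)|^2|s-r|^{-1-2a}ds\,dr.$$
For $g\in C_c^\infty(\mathbb R)$, let $\bar g_k$ be its mean on $I_k$. Apply the Poincaré inequality and the Sobolev extension theorem on the unit interval, and rescale. This gives functions $g_k$ on $\mathbb R$, equal to $g-\bar g_k$ on $I_k$, with
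$$|g_k|_a^2\le C\iint_{I_k^2}|g(s)-g(r)|^2|s-r|^{-1-2a}ds\,dr.$$
Thus $\sum|g_k|_a^2\le C|g|_a^2$. By the Sobolev inequality, also
$$\sum_k|\bar g_k|^2\le N\|g\|_{L^2[0,1]}^2\le CN|g|_a^2.$$
Now apply Cauchy–Schwarz to $\int fg=\sum_k\int f1_{I_k}g_k+\sum_k\bar g_k\int_{I_k}f$. ∎

For given cutoffs put $Q_k=\langle\Phi_{I_k}^{\Lambda,\Lambda'}(B),\Phi_{I_k}^{\Lambda,\Lambda'}(B')\rangle$. Apply Lemma 6 to linear combinations, over paths $X$, of the functions $1_{[0,1]}e^{-i\xi\cdot X}$, and integrate in $\xi$. This gives
$$Q^{\Lambda,\Lambda'}\preceq C_0\sum_kQ_k+C_0N\sum_kQ_k^\circ.\tag{6.1}$$

Define
$$F_{\Lambda,\Lambda'}(\theta)=\mathbf E\,e^{\theta Q^{\Lambda,\Lambda'}},\qquad F_\Lambda=\sup_{\Lambda'}F_{\Lambda,\Lambda'},\qquad F=F_0.$$
By §2.2, these increase with $\theta\ge0$ and with the set of retained frequencies.

By (2.3), an exponential moment of $Q_k$ is largest when the two paths enter $I_k$ at the same point. So the Markov property and (2.2) give
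$$\mathbf E\,e^{\theta\sum_kQ_k}\le F_{\Lambda/\sqrt N,\Lambda'/\sqrt N}(\theta N^{-\kappa})^N.\tag{6.2}$$
Combining (6.1), domination, Cauchy–Schwarz and (6.2) for both noises, we get
$$F_{\Lambda,\Lambda'}(\theta)\le\Big[F_{\Lambda/\sqrt N,\Lambda'/\sqrt N}(2C_0N^{-\kappa}\theta)\;F^\circ_{\Lambda/\sqrt N}(2C_0N^{A-1}\theta)\Big]^{N/2}.\tag{6.3}$$

**Proposition 7.** There is $\theta_0>0$ with $F(2\theta_0)\le2$ and $F^\circ(2\theta_0)\le2$. If $A<1$, then
$$F(\theta)\le C\exp(C\theta^{1/h}),\tag{6.4}$$
and for every $c>0$,
$$\lim_{K\to\infty}\limsup_{\lambda\to\infty}\lambda^{-1}\log F_{K\sqrt\lambda}(c\lambda^h)=0.\tag{6.5}$$

*Proof.* For the time-independent noise, Proposition 5(c) with $\alpha=1/2$ gives $\|Q^{\circ,\Lambda}\|_n\le Cn$, uniformly in $\Lambda$ and $n$. Hence $F^\circ(\theta)\to1$ as $\theta\to0$.

Fix $N$ with $2C_0N^{-\kappa}\le1/2$. Put $\varphi=F_{0,\Lambda'}$, which is finite and continuous with $\varphi(0)=1$. For each $\epsilon>0$,
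$$e^{x/2}\le1+\epsilon e^x+C_\epsilon|x|\qquad(x\in\mathbb R).\tag{6.6}$$
By (6.3), (6.6) and Proposition 4, with constants independent of $\Lambda'$,
$$\varphi(\theta)\le\Big[\big(1+\epsilon\varphi(\theta)+C_\epsilon\theta\big)F^\circ(2C_0\theta)\Big]^{N/2}.$$
Choose $\epsilon$, and then $\theta_0$, so that the right side is less than $2$ whenever $\theta\le2\theta_0$ and $\varphi(\theta)\le2$. By continuity, $\varphi<2$ on $[0,2\theta_0]$. After decreasing $\theta_0$ if necessary, this proves the first assertion.

By (6.6) and (3.1), both $F_\Lambda(\theta_0)$ and $F_\Lambda^\circ(\theta_0)$ tend to $1$ as $\Lambda\to\infty$. If $A<1$, take $N=\lceil(2C_0\theta/\theta_0)^{1/h}\rceil$ in (6.3). Then
$$F_\Lambda(\theta)\le\big[F_{\Lambda/\sqrt N}(\theta_0)F^\circ_{\Lambda/\sqrt N}(\theta_0)\big]^{N/2},$$
which gives both (6.4) and (6.5). ∎

**Proof of the upper bound in Theorem 2(a).** Let $Z^\Lambda$ be the martingale for the bridge $X$ from $(0,y)$ to $(t,x)$. By (2.4),
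$$\|Z^\Lambda\|_p^2\le\mathbf E\exp\big(p\langle\Phi_{[0,t]}^\Lambda(X),\Phi_{[0,t]}^\Lambda(X')\rangle\big).\tag{6.7}$$
By (5.1), this kernel is dominated by twice the sum of the kernels of the two halves. Apply Cauchy–Schwarz, and then Hölder's inequality with $a=1+\varepsilon$ and conjugate exponent $a^*$. The right side of (6.7) is at most
$$\max_i\|w_i\|_a^2\;F(4a^*pt^\kappa)^{1/a^*}.$$
Since $\|w_i\|_a\le(\sup w_i)^{1-1/a}$, (5.2) gives $G_t(x-y)\|w_i\|_a\le CG_{at}(x-y)$. Now use (6.4), let $\Lambda\to\infty$, and integrate against $u_0(dy)$ by Minkowski's inequality.

If $H_0\ge1/2$, the temporal covariance is nonnegative. Each term in the expansion of (6.7) is then an integral of Gaussian characteristic functions against a positive measure. These functions are positive for a centered bridge, and changing the endpoints only multiplies them by phases. So (6.7) is largest when $x=y$. Applying the preceding estimate there with $a=2$ gives the bound with $\varepsilon=0$. ∎

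## 7. Lower bounds

Assume (C) and $u_0\equiv1$. Put $\theta=(p-1)\beta^2=(p-1)t^\kappa$. For $f\in\mathcal H$ we have $\mathbb E[Z_\beta^\Lambda\mathcal E(f/\beta)]=\mathbf Ee^{\langle f,\Phi^\Lambda\rangle}$. Since $\|Z_\beta\|_p\ge\|Z_\beta^\Lambda\|_p$, Hölder's inequality gives
$$\log\|Z_\beta\|_p\ge\log\mathbf E\,e^{\langle f,\Phi^\Lambda\rangle}-\frac{\|f\|^2}{2\theta}.\tag{7.1}$$

### 7.1 The case $H_0\le1/2$

Here $A<1$ and $h=\kappa$. For $\lambda\ge2$, let $\mathbf Q$ be the law of $O_s+s\sqrt\lambda\,e_1$, where $dO=-\lambda O\,ds+dB$ and $O_0=0$. By Girsanov's theorem, its entropy relative to Wiener measure on $[0,1]$ is at most $d\lambda$.

For $\xi\in\sqrt\lambda\,[1,2]^d$, the function $s\mapsto\mathbf E_{\mathbf Q}e^{-i\xi\cdot X_s}$ has modulus at least $e^{-d}$. Its argument rotates at a constant speed between $\lambda$ and $2\lambda$. By (2.1), its restriction to $[0,1]$ has squared $\mathcal T$-norm at least $c\lambda^{1-2H_0}$. Hence $\|\mathbf E_{\mathbf Q}\Phi^\Lambda\|^2\ge c\lambda^{1-\kappa}$ for large $\Lambda$.

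Take $f=\theta\,\mathbf E_{\mathbf Q}\Phi^\Lambda$ in (7.1) and apply Jensen's inequality under $\mathbf Q$:
$$\log\|Z_\beta\|_p\ge c\theta\lambda^{1-\kappa}-d\lambda.$$
Choosing $\lambda$ to be a small multiple of $\theta^{1/\kappa}$ proves the lower bound in Theorem 2(a).

### 7.2 The case $H_0>1/2$

For $f\in\mathcal H_0$ and $g\in\mathcal G$,
$$\liminf_{\lambda\to\infty}\frac1\lambda\log\mathbf E\exp\int_0^\lambda V_f(s/\lambda,B_s)ds\ge\langle f,\widehat{g^2}\rangle-\tfrac12\mathcal D(g).\tag{7.2}$$
To prove this standard bound, kill $B$ outside a centered ball containing the spatial support of $g$. Freeze the time variable of $V_f$ on $M$ equal subintervals, at a cost $O(1/M)$. By Hopf's lemma, the principal Dirichlet eigenfunctions of the operators $\frac12\Delta+V_f(k/M,\cdot)$ are mutually comparable. So the Markov property bounds the frozen expectation below by $c_M\exp(\frac\lambda M\sum_k\mathsf e_k)$, where the $\mathsf e_k$ are the principal eigenvalues. Testing Rayleigh's formula with $g(s,\cdot)$ and letting $M\to\infty$ proves (7.2).

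Apply (7.1) to $\lambda^{1-A}f(\tau,\xi/\sqrt\lambda)$. Its squared norm is $\lambda^{2-A}\|f\|^2$, and its potential is $\lambda V_f(s,\sqrt\lambda y)$. Hence
$$\log\|Z_\beta\|_p\ge\lambda\Big(\langle f,\widehat{g^2}\rangle-\tfrac12\mathcal D(g)-\frac{\lambda^{1-A}}{2\theta}\|f\|^2-o(1)\Big)\tag{7.3}$$
as $\lambda\to\infty$, with $o(1)$ independent of $p$ and $\beta$.

Define
$$\mathcal M(\vartheta)=\tfrac12\sup_{g\in\mathcal G}\big(\vartheta\|\widehat{g^2}\|^2-\mathcal D(g)\big).$$
Spatial dilation of $g$ multiplies the two terms by $c^{2A}$ and $c^2$. Therefore
$$\mathcal M(\vartheta)=\frac{1-A}{2A}(A\mathcal K\vartheta)^{1/(1-A)}\ \text{ if }A<1,\qquad\mathcal M(\vartheta)=0\ \text{ if }A=1\text{ and }\vartheta\mathcal K\le1.\tag{7.4}$$

There are three cases.

- If $A>1$, choose $f$ with $\langle f,\widehat{g^2}\rangle>\mathcal D(g)/2$ and let $\lambda\to\infty$ in (7.3). This proves Theorem 2(c).
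- If $A=1$ and $\theta\mathcal K>1$, choose $g$ with $\theta\|\widehat{g^2}\|^2>\mathcal D(g)$ and $f$ close to $\theta\widehat{g^2}$. Then (7.3) gives $\|Z_\beta\|_p=\infty$. Since $\mathbb EZ_\beta^2=F(\beta^2)$ is finite for small $\beta$, we also get $\mathcal K<\infty$.
- If $A<1$, take $\lambda=\theta^{1/(1-A)}$ and $f$ close to $\widehat{g^2}$. Then $\liminf_{\theta\to\infty}\lambda^{-1}\log\|Z_\beta\|_p\ge\mathcal M(1)$. This gives the lower bounds in Theorems 2(a) and 3. Comparison with (6.4) gives $\mathcal K<\infty$.

## 8. Sharp upper bounds

Assume (C), $H_0>1/2$ and $A\le1$. We estimate the low frequencies directly in $L^p$, and the high frequencies by a conditional second moment.

**Lemma 8.** Let $1<a\le p$, let $a^*$ be conjugate to $a$, and let $\Gamma$ be a measurable set of paths. For $\Lambda<\Lambda'$,
$$\big\|\mathbf E[1_\Gamma\mathcal E(\beta\Phi^{\Lambda'})]\big\|_p\le\Big(\mathbf E\,e^{a(p-1)\beta^2\|\Phi^\Lambda\|^2/2}\Big)^{1/a}\Big(\mathbf E\big[e^{a^*p\beta^2Q^{\Lambda,\Lambda'}};B,B'\in\Gamma\big]\Big)^{1/(2a^*)}.$$

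*Proof.* Put $w=\mathcal E(\beta\Phi^\Lambda)$ and condition on $\mathcal F_\Lambda$. Apply (2.4) to the high frequencies with weight $w1_\Gamma$, and then Hölder's inequality. The conditional $L^p$ norm is at most $(\mathbf Ew^a)^{1/a}$ times the second factor above. Since $a\le p$, Minkowski's inequality gives
$$\big\|(\mathbf Ew^a)^{1/a}\big\|_p\le\big(\mathbf E\|w\|_{L^p(\mathbb P)}^a\big)^{1/a}.$$
Finally, $\|w\|_{L^p(\mathbb P)}=\exp\big((p-1)\beta^2\|\Phi^\Lambda\|^2/2\big)$. ∎

**Lemma 9.** For fixed $K,\vartheta>0$,
$$\limsup_{\lambda\to\infty}\frac1\lambda\log\mathbf E\exp\Big(\frac\vartheta2\lambda^{1-A}\big\|\Phi^{K\sqrt\lambda}\big\|^2\Big)\le\mathcal M(\vartheta).$$

*Proof.* Put $X=\sqrt\lambda B$. The exponent equals $\frac12\vartheta\lambda\|\Phi^K(X)\|^2$. Let $\Pi$ be the projection onto $\{|\tau|\le L,\ |\xi|\le K\}$. By Plancherel's theorem,
$$\|\Phi^K(X)\|^2\le\|\Pi\Phi^K(X)\|^2+C_KL^{1-2H_0}.$$
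Since $H_0>1/2$, it suffices to treat $\Pi\Phi^K(X)$ with $L$ fixed. This vector has bounded norm. So paths that leave the ball $D$ of radius $\lambda^2$ contribute at most $Ce^{C\lambda-c\lambda^3}$.

Let $V(s,y)=W(\Pi e^{-i\tau s-i\xi\cdot y})$, a smooth stationary Gaussian field. The remaining paths contribute
$$\mathbb E\,\mathbf E\Big[\exp\Big(\sqrt{\vartheta\lambda}\int_0^1V(s,X_s)ds\Big);\,X\text{ stays in }D\Big].\tag{8.1}$$
Put $V^*=\sup_{[0,1]\times D}|V|$. A union bound over unit cubes gives $\mathbb EV^*=O(\log\lambda)$.

Let $\mathsf e(s)$ be the principal Dirichlet eigenvalue of $\frac\lambda2\Delta+\sqrt{\vartheta\lambda}\,V(s,\cdot)$ on $D$. It satisfies $\mathsf e(s)\ge-\sqrt{\vartheta\lambda}\,V^*-C$. Bound $V$ by $V^*$ up to time $1/\lambda$, when $X$ has density $G_1$. After that time, use the $L^2$ energy estimate for the Dirichlet heat equation. The inner expectation in (8.1) is then at most
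$$C|D|^{1/2}\exp\Big(2\sqrt{\vartheta/\lambda}\,V^*+\int_0^1\mathsf e(s)ds\Big).$$
The normalized principal eigenfunction is continuous in $s$ with values in $H_0^1(D)$. So Rayleigh's formula and approximation give
$$\int_0^1\mathsf e(s)ds=\sup_g\Big\{\sqrt{\vartheta\lambda}\,W(\Pi\widehat{g^2})-\frac\lambda2\mathcal D(g)\Big\},$$
where $g$ ranges over the elements of $\mathcal G$ supported in $[0,1]\times D$.

Divide these $g$ into $O(\lambda)$ classes according to $\|\Pi\widehat{g^2}\|^2\in[v-1/\lambda,v]$, where $v$ is bounded. With the supremum taken over one class, the variable
$$\sqrt{\vartheta\lambda}\,\sup_gW(\Pi\widehat{g^2})+2\sqrt{\vartheta/\lambda}\,V^*$$
has mean $O(\sqrt\lambda\log\lambda)$, because $|W(\Pi\widehat{g^2})|\le V^*$. As a function of $W$, it has Lipschitz constant at most $\sqrt{\vartheta\lambda v}+O(\lambda^{-1/2})$. By Gaussian concentration, its exponential has mean at most $\exp(\frac12\vartheta\lambda v+o(\lambda))$.

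On the same class, $\frac12(\vartheta v-\inf\mathcal D(g))\le\mathcal M(\vartheta)+\vartheta/\lambda$. Summing over the classes proves the lemma. ∎

### 8.1 Proof of Theorem 3

Let $p\ge p_0>1$ and $1<a\le p_0$. Put $\lambda=\theta^{1/(1-A)}$, and note that $h=1-A$. Apply Lemma 8 with $\Lambda=K\sqrt\lambda$ and $\Gamma$ the whole path space, and let $\Lambda'\to\infty$.

We have $a^*p\beta^2\le c\lambda^h$ with $c=a^*p_0/(p_0-1)$. So Lemma 9 and (6.5), with $K\to\infty$, give
$$\limsup_{\theta\to\infty}\lambda^{-1}\log\|Z_\beta\|_p\le\mathcal M(a)/a.$$
Let $a\downarrow1$ and use (7.4). The result matches the lower bound of §7.2. ∎

### 8.2 Proof of finiteness in Theorem 2(b)

Now let $A=1$. Estimate (6.5) is no longer available. We replace it by an estimate that holds after removing an exponentially unlikely set of paths.

**Lemma 10.** For all $c,\epsilon>0$ there are $K$ and $C$ with the following property. For every large even $n$ and every $\Lambda'>\Lambda:=K\sqrt n$, there is a set of paths $\Gamma$ with
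$$\mathbf P(\Gamma^c)\le Ce^{-n},\qquad\mathbf E\big[e^{cQ^{\Lambda,\Lambda'}};B,B'\in\Gamma\big]\le Ce^{\epsilon n}.$$

*Proof.* Fix $N$ with $2C_0cN^{-\kappa}\le\theta_0$, and put $c_1=2C_0cN^2$. For any $\Gamma$, domination by (6.1), Hölder's inequality, (6.2) and Proposition 7 give
$$\mathbf E\big[e^{cQ^{\Lambda,\Lambda'}};B,B'\in\Gamma\big]\le2^{N/2}\max_k\Big(\mathbf E\big[e^{c_1|Q_k^\circ|};B,B'\in\Gamma\big]\Big)^{1/2}.\tag{8.2}$$

Let $\Phi^\circ$ be the occupation vector of the time-independent noise, with cutoffs $\Lambda,\Lambda'$. Since $\kappa^\circ=1$, (3.1) shows that Proposition 5 applies to it with
$$\alpha=(1-\delta)/2,\qquad b=C\Lambda^{-\delta}.$$
Parts (a) and (c) of that proposition give
$$\|\Xi(\Phi_{I_k}^\circ)\|_n\le Cb^2n^{1-\alpha}=C_1K^{-2\delta}n^\alpha,$$
with $C_1$ independent of $K$, $n$ and $\Lambda'$. Define
$$\Gamma=\Big\{B^*\le n,\ \max_k\Xi(\Phi_{I_k}^\circ)\le eC_1K^{-2\delta}n^\alpha\Big\}.$$
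By Markov's inequality, $\mathbf P(\Gamma^c)\le Ce^{-n}$.

For $B'\in\Gamma$, apply Proposition 5(b) with $R=n$ and $\psi=c_1\Phi_{I_k}^\circ(B')$. Each expectation on the right of (8.2) is at most
$$C\exp\Big(C\big(e^2c_1C_1K^{-2\delta}\big)^{1/\gamma}n^{\alpha/\gamma}\Big).$$
Here $1/\gamma\ge1$. Also $n^{\alpha/\gamma}\le Cn$, because $\alpha/\gamma=1+O(1/n)$. For large $K$ the bound is therefore at most $Ce^{\epsilon n}$. ∎

Suppose that $t<t_c(p)$, that is, $(p-1)\beta^2\mathcal K<1$. Choose $q>p$, $a\in(1,q]$ and $\epsilon>0$ such that
$$a(q-1)\beta^2\mathcal K\le1,\qquad q-q^2\epsilon>p.$$
Take $K$ and $\Gamma$ from Lemma 10 with $c=a^*q\beta^2$. Apply Lemma 8 with exponent $q$ and $\Lambda=K\sqrt n$. By Lemma 9 and (7.4), its first factor is $e^{o(n)}$. So for large even $n$, uniformly in $\Lambda'$,
$$\big\|\mathbf E[1_\Gamma\mathcal E(\beta\Phi^{\Lambda'})]\big\|_q\le Ce^{\epsilon n},\qquad\big\|\mathbf E[1_{\Gamma^c}\mathcal E(\beta\Phi^{\Lambda'})]\big\|_1\le Ce^{-n}.$$
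These two variables sum to $Z_\beta^{\Lambda'}$. Apply Markov's inequality to each and let $\Lambda'\to\infty$:
$$\mathbb P(Z_\beta>2y)\le Ce^{q\epsilon n}y^{-q}+Ce^{-n}y^{-1}.$$
For large $y$, choose an even $n$ within $2$ of $q\log y$. Then
$$\mathbb P(Z_\beta>2y)\le Cy^{-(q-q^2\epsilon)}.$$
Since $q-q^2\epsilon>p$, we conclude that $Z_\beta\in L^p$. This completes the proof of Theorem 2. ∎
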